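\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Assumption}[Lemma]{Assumption}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\calC}{\mathcal C}
\newcommand{\CS}{\mathcal C^*}
\newcommand{\CCR}{\mathcal C_{\RR}}
\newcommand{\CCSR}{\mathcal C_{\RR}^*}
\newcommand{\CCPR}{\mathcal C_{\RR}'}
\newcommand{\CCC}{\mathcal C_{\CC}}
\newcommand{\CCSC}{\mathcal C_{\CC}^*}
\newcommand{\rsp}{r_{\rm sp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Proof}{\noindent Proof: }
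\newcommand{\Halmos}{\ $\Box$\medskip}

\begin{document}
\title{A Schwarz lemma for complex cones:\\
Short proofs of the spectral gap and dominated contraction theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of Rugh's spectral gap theorem for complex
cones and of his dominated cone-contraction theorem, both in full generality.
Suppose that $T$ maps a complex cone of $K$-bounded sectional aperture to a
subcone of diameter $\Delta<\infty$, killing no non-zero vector of the cone.
The Schwarz lemma, applied to a ratio of two linear forms, shows that
$\dist(T^ny,\CC T^nx)\le K\tanh^n(\Delta/2)\,\|T^ny\|$ for non-zero $x,y$ in
the cone. This one inequality produces an invariant line and bounds the spectral
radius of $T$ on the quotient by that line.
\end{abstract}

\section{Introduction}

A bounded operator $T$ on a Banach space has a \emph{spectral gap} if it has an
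algebraically simple eigenvalue $\lambda\ne0$ and the rest of its spectrum lies
in a disk $|z|\le\theta$ with $\theta<|\lambda|$. Matrices with positive entries
are the classical example. Birkhoff \cite{Bir57} traced their gap to a geometric
property: they map a convex cone to a subcone of finite diameter in Hilbert's
projective metric.

Rugh \cite{Rug10} extended this picture to complex operators. He replaced the
Hilbert metric by a gauge built from the hyperbolic metric on plane sections of
a $\CC$-invariant cone, and showed that, for sufficiently regular cones, finite
diameter again forces a gap (Theorems 3.6 and 3.7; all numbers refer to the
preprint). His dominated contraction theorem (Theorem 6.3) derives finite
diameter, and hence a gap, from a comparison with a positive operator. The
proofs have several stages. The gauge is shown to contract, by way of the metric
of the punctured disk. It is then compared with the norm in both directions, and
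the eigenvector, eigenvalue and dual eigenvector are built through separate
convergence estimates. For dominated operators one also needs a study of the
apertures of real cones and an optimization over complex rotations.

Dubois \cite{Dub09} found a more explicit projective metric that obeys
Birkhoff's contraction principle, and compared it with the gauge on a class of
cones containing the complexified real ones. This metric yields good numerical
rates \cite{Dub11,DR10}, and Demers and Liverani \cite{DL25} give a
self-contained account of it in a less general setting. For the step from
contraction to spectral gap, \cite{Dub09} and \cite{DR10} rely on Rugh's
argument.

Here we prove Rugh's three theorems without establishing a contraction principle
for any projective metric. We follow a single ratio of linear forms backwards
along the orbit of a plane. At each step the Schwarz lemma improves its bound by
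the factor $\tanh(\Delta/2)$, and the outcome is directly an inequality between
norms. The gap is then read off in the quotient by the invariant line, so the
eigenvector is the only object for which a convergence estimate is needed.

Both devices have precedents. Gaining a fixed factor by rescaling a bounded
holomorphic function on a smaller set is the idea of Earle and Hamilton
\cite{EH70}. Vigu\'e \cite{Vig15} uses it, with the same hyperbolic tangent, for
Carath\'eodory distances on nested domains. Bravyi, Gosset, Liu and Wong
\cite{BGLW26} use the Schwarz lemma to obtain a gap for positive semidefinite
Lee--Yang matrices, a result which Hofgard \cite{Hof26} relates to complex
cones. Measuring contraction modulo a line is familiar from Hopf's oscillation
inequality for positive operators \cite{Hop63}.

Section \ref{sec gauge} recalls the gauge and states the Schwarz lemma in the
form we need. Section \ref{sec gap} proves the spectral gap theorem. Section
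\ref{sec real} contains two lemmas on complexified cones, and section
\ref{sec dom} proves the dominated contraction theorem. There we keep Rugh's
plan of thickening a segment inside the cone, but the inequality of arithmetic
and geometric means replaces the optimization over rotations. Section
\ref{sec app} deduces the complex Perron--Frobenius theorem. No result on
complex cones is assumed. We use only the Schwarz--Pick lemma, the spectral
radius formula, and the Hahn--Banach, Banach--Alaoglu and uniform boundedness
theorems.

\section{Complex cones and the Schwarz lemma}
\label{sec gauge}

A domain $U$ of the Riemann sphere that omits at least three points carries a
hyperbolic distance $d_U$. We normalize it so that the unit disk $\DD$ has line
element $2|dz|/(1-|z|^2)$, which gives $|z|=\tanh\frac12d_\DD(0,z)$. By the
Schwarz--Pick lemma \cite[Chapter I.4]{CG93}, a holomorphic map between two such
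domains does not increase hyperbolic distances.

Throughout, $X$ is a complex Banach space, and $V^*=V\setminus\{0\}$ for
$V\subset X$. The lines $[u]=\CC u$ in a complex plane $F\subset X$ form a
Riemann sphere $\PP(F)$.

\begin{Definition}
A {\bf $\CC$-cone} is a closed set $\calC\subset X$ with $\CC\,\calC=\calC$
which contains a complex line but no complex plane.

Let $x,y\in\CS$ span a plane $F$. The lines of $F$ that lie in $\calC$ form a
closed proper subset $D$ of $\PP(F)$. If $[x]$ and $[y]$ lie in the same
component $U$ of the interior of $D$, the {\bf gauge} is
$d_\calC(x,y)=d_U([x],[y])$. Otherwise it is $+\infty$. For proportional vectors
it is $0$. We write $\diam_\calC V=\sup_{x,y\in V}d_\calC(x,y)$ for
$V\subset\CS$.
\end{Definition}

This is the gauge of \cite{Rug10}, where $\PP(F)$ is given the coordinate
$z\mapsto[(1+z)x+(1-z)y]$. By construction it depends only on $[x]$ and $[y]$.

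\begin{Lemma}
\label{schwarz}
Let $\calC$ be a $\CC$-cone and let $f,m$ be linear forms on a subspace
$F\subset X$. Suppose that $m\ne0$ and $|f|\le s|m|$ at every point of
$F\cap\CS$. If $x,y\in F\cap\CS$ satisfy $f(x)=0$ and
$d_\calC(x,y)\le\Delta<\infty$, then
\[ |f(y)|\le s\,\tanh(\Delta/2)\,|m(y)| . \]
\end{Lemma}

\Proof If $x$ and $y$ are proportional then $f(y)=0$. Otherwise let $U$ be the
domain defining $d_\calC(x,y)$, and let $s'>s$. The function
$\phi([u])=f(u)/(s'm(u))$ maps $U$ holomorphically into $\DD$ and vanishes at
$[x]$. By Schwarz--Pick, $|\phi([y])|\le\tanh(\Delta/2)$. Let $s'$ decrease to
$s$.\Halmos

\section{Invariant lines and spectral gaps}
\label{sec gap}

\begin{Definition}
A cone $\calC$ has {\bf $K$-bounded sectional aperture}, $1\le K<\infty$, if
every subspace $F$ of dimension one or two carries a linear form $m$ of norm one
such that
\begin{equation}
 \|u\|\le K|m(u)|,\qquad u\in F\cap\calC .
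 \label{aperture}
\end{equation}
For a real cone, the subspaces and forms are taken to be real.

An operator $T\in L(X)$ is a {\bf strict contraction} of a $\CC$-cone $\calC$ if
$T(\CS)\subset\CS$ and $\Delta=\diam_\calC T(\CS)<\infty$. We then put
$\eta=\tanh(\Delta/2)<1$.
\end{Definition}

\begin{Lemma}
\label{key}
Let $T$ be a strict contraction of a $\CC$-cone $\calC$ of $K$-bounded sectional
aperture. For all $x,y\in\CS$ and $n\ge0$,
\begin{equation}
 \dist(T^ny,\,\CC T^nx)\le K\eta^n\,\|T^ny\| .
 \label{key ineq}
\end{equation}
\end{Lemma}

\Proof Fix $n$ and put $F_k=\Span\{T^kx,T^ky\}$. On $F_n$, take $m$ as in
(\ref{aperture}). By Hahn--Banach there is also a form $f$ with
\[ \|f\|\le1,\qquad f(T^nx)=0,\qquad f(T^ny)=\dist(T^ny,\CC T^nx). \]
For $0\le k\le n$ consider the forms $f_k=f\circ T^{n-k}$ and
$m_k=m\circ T^{n-k}$ on $F_k$. Then $f_k(T^kx)=0$, and $m_k$ has no zero on
$F_k\cap\CS$ because $T$ preserves $\CS$. We show by descending induction that
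\begin{equation}
 |f_k(u)|\le K\eta^{n-k}|m_k(u)|,\qquad u\in F_k\cap\CS .
 \label{induction}
\end{equation}
For $k=n$ this follows from (\ref{aperture}). Suppose it holds for some $k\ge1$,
and let $u\in F_{k-1}\cap\CS$. Both $T^kx$ and $Tu$ lie in $F_k\cap T(\CS)$, so
$d_\calC(T^kx,Tu)\le\Delta$. Lemma \ref{schwarz} gives
$|f_k(Tu)|\le K\eta^{n-k+1}|m_k(Tu)|$, which is (\ref{induction}) for $k-1$.

Now take $k=0$ and $u=y$, and use $\|m\|=1$.\Halmos

\begin{Theorem}
\label{gap}
Let $T\in L(X)$ be a strict contraction of a $\CC$-cone $\calC$ of $K$-bounded
sectional aperture.
\begin{enumerate}
\item[(1)] There is exactly one $T$-invariant line $\CC h$ in $\calC$, and
$Th=\lambda h$ with $\lambda\ne0$.
\item[(2)] Suppose also that each $u\in X$ has an iterate $T^ju$ in the linear
span of $\calC$. Then $T$ has a spectral gap: $\lambda$ is algebraically simple
and the rest of the spectrum lies in the disk $|z|\le\eta|\lambda|$.
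\end{enumerate}
\end{Theorem}

\Proof (1) Fix $x\in\CS$. By (\ref{key ineq}) for the pair $Tx,x$, each unit
vector in $\CC T^nx$ is within $K\eta^n$ of the line $\CC T^{n+1}x$, hence
within $2K\eta^n$ of a unit vector on that line. We may therefore choose unit
vectors $e_n\in\CC T^nx$ with $\|e_{n+1}-e_n\|\le2K\eta^n$. They converge to a
unit vector $h\in\calC$. We have $Te_n=\lambda_ne_{n+1}$ with
$|\lambda_n|\le\|T\|$, so passing to a subsequence gives $Th=\lambda h$. Since
$Th\in\CS$, $\lambda\neq0$. If $y\in\CS$ also spans an invariant line, then
(\ref{key ineq}) reads $\dist(y,\CC h)\le K\eta^n\|y\|$ for all $n$, so
$y\in\CC h$.

(2) Let $\pi:X\to X/\CC h$ be the quotient map and $S$ the operator induced by
$T$ on the quotient. Put $r=\rsp(T)\ge|\lambda|>0$ and let $\theta>\eta r$. For
$y\in\CS$, inequality (\ref{key ineq}) with $x=h$ and the spectral radius
formula give
\begin{equation}
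 \|S^n\pi y\|=\dist(T^ny,\CC h)\le K\eta^n\|T^n\|\,\|y\|=O(\theta^n).
 \label{quotient}
\end{equation}
The bound $\|S^n\pi u\|=O(\theta^n)$ extends by linearity to $u\in\Span\calC$,
and then to every $u\in X$, since $S^n\pi u=S^{n-j}\pi T^ju$. Uniform
boundedness yields $\|S^n\|=O(\theta^n)$. Hence $\rsp(S)\le\eta r<r$.

Identify $X/\CC h$ with a closed complement of $\CC h$. Then
\[ T=\begin{pmatrix}\lambda&b\\0&S\end{pmatrix} \]
for some bounded form $b$, so the spectrum of $T$ is contained in the union of
$\{\lambda\}$ and the spectrum of $S$. This forces $r=|\lambda|$. In particular
$\lambda-S$ is invertible, and conjugation by
$\left(\begin{smallmatrix}1&\ b(\lambda-S)^{-1}\\0&1\end{smallmatrix}\right)$
turns $T$ into $\lambda\oplus S$, where $\rsp(S)\le\eta|\lambda|$.\Halmos

\begin{Remark}
Part (1) is Theorem 3.6 of \cite{Rug10}. Theorem 3.7 there assumes
$T^{n_0}$-inner regularity, that is, $x_0+T^{n_0}B(0,\delta)\subset\CS$ for some
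$x_0\in\calC$ and $\delta>0$. This implies $T^{n_0}X\subset\Span\calC$, so that
theorem is contained in part (2).

For $\Delta>0$ our rate $\eta$ is smaller than the rate
$\frac{2\eta}{1-\eta^2}\log\frac1\eta$ given for general cones in
\cite[Remark 2.5]{Rug10}. Moreover, once the gap is known we have
$\|T^n\|=O(|\lambda|^n)$, so (\ref{quotient}) holds with $\theta=\eta|\lambda|$.
It follows that $\lambda^{-n}T^n$ converges in norm to the spectral projection
onto $\CC h$ with error $O(\eta^n)$.
\end{Remark}

\section{Real cones and their complexification}
\label{sec real}

From now on $X=X_\RR\oplus iX_\RR$ is a complexification of a real Banach space,
so that $\|x+iy\|$ is equivalent to $\|x\|+\|y\|$. An \emph{$\RR$-cone} is a
closed convex cone $\CCR\ne\{0\}$ in $X_\RR$ with $\CCR\cap-\CCR=\{0\}$. We
write $x\preceq y$ when $y-x\in\CCR$. The Hilbert distance between
$x,y\in\CCSR$ is
\[ d_{\CCR}(x,y)=\inf\{\log(t/s):\ 0<s\le t,\ sx\preceq y\preceq tx\}. \]
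Because the cone is closed, the infimum is attained when it is finite.

Let $\CCPR$ be the set of bounded real forms that are non-negative on $\CCR$,
extended $\CC$-linearly to $X$. By Hahn--Banach, a real vector $x$ lies in
$\CCR$ if and only if $\ell(x)\ge0$ for all $\ell\in\CCPR$. As
$\CCR\cap-\CCR=\{0\}$, these forms separate the points of $X$.

\begin{Definition}
The {\bf canonical complexification} of $\CCR$ is
\[ \CCC=\{u\in X:\ \Re\,\ell_1(u)\overline{\ell_2(u)}\ge0
   \ \text{ for all }\ell_1,\ell_2\in\CCPR\}. \]
We also use the convex cone $Q=\CCR+i\,\CCR$.
\end{Definition}

The statements of the next two lemmas are from \cite[section 5]{Rug10}. The
first proof is essentially Rugh's polarization argument. The second begins with
a form of the classical Grosberg--Kre\u{\i}n duality for normal cones
\cite{GK39}.

\begin{Lemma}
\label{polar}
The set $\CCC$ is a $\CC$-cone, and $\CCC=\CC\,Q$.
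\end{Lemma}

\Proof A vector $u$ lies in $Q$ exactly when all the numbers $\ell(u)$,
$\ell\in\CCPR$, lie in the closed first quadrant. Thus $\CC\,Q\subset\CCC$.
Conversely, rotate $u\in\CCSC$ so that some $\ell(u)$ is positive. The non-zero
values $\ell(u)$ then have arguments in $[-\pi/2,\pi/2]$, any two of which
differ by at most $\pi/2$. A further rotation puts them all in $[0,\pi/2]$.

Clearly $\CCC$ is closed and contains a line. Since $\CCPR$ separates points,
any complex plane has linear coordinates $\ell_1,\ell_2\in\CCPR$, and the point
with coordinates $(1,-1)$ is not in $\CCC$.\Halmos

\begin{Lemma}
\label{sectional}
If $\CCR$ has bounded sectional aperture, then so does $\CCC$.
\end{Lemma}

\Proof Let $y,z\in\CCSR$ and take $m$ as in (\ref{aperture}) on their real span.
It has no zero on the segment from $y$ to $z$, so $m(y)$ and $m(z)$ have the
same sign. Hence $\|y\|\le K|m(y+z)|\le K\|y+z\|$. The bound
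$\|y\|\le K\|y+z\|$ is trivial if $y$ or $z$ is zero. For $x\in X_\RR$ and
$y,z\in\CCR$ we deduce
\begin{equation}
 \|x\|\le\|x-y\|+K\|y+z\|\le(1+K)\|x-y\|+K\|x+z\| .
 \label{normal}
\end{equation}
Let $\Lambda$ be the weak-$*$ compact set of forms in $\CCPR$ of norm at most
one on $X_\RR$, and put $N(u)=\max_{\ell\in\Lambda}|\ell(u)|$. By Hahn--Banach,
some linear form lies below the sublinear function $\dist(\cdot,-\CCR)$ on
$X_\RR$ and agrees with it at $x$. Such a form belongs to $\Lambda$. So
$\dist(x,-\CCR)\le N(x)$, and likewise $\dist(x,\CCR)\le N(-x)=N(x)$. Now
(\ref{normal}) gives $\|x\|\le(1+2K)N(x)$. Since
\[ \max\{N(x),N(y)\}\le N(x+iy)\le\|x\|+\|y\|,\qquad x,y\in X_\RR, \]
$N$ is an equivalent norm on $X$. It suffices to bound the aperture in this
norm.

Let $F$ be a complex plane (lines present no difficulty). Choose $v\in F$ and
$\ell_1\in\Lambda$ with $N(v)=|\ell_1(v)|=1$. Then choose
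$w\in F\cap\ker\ell_1$ and $\ell_2\in\Lambda$ with $N(w)=|\ell_2(w)|=1$. The
form $m=\ell_1+\ell_2$ satisfies $m(w)\ne0$ and $|m|\le2N$. If $u=av+bw$ lies in
$\CCC$, then $|m(u)|^2\ge|\ell_1(u)|^2+|\ell_2(u)|^2$, whence
\[ |a|=|\ell_1(u)|\le|m(u)|,\qquad |b|\le|\ell_2(u)|+|a|\le2|m(u)| . \]
Thus $N(u)\le3|m(u)|$, and the sectional aperture for $N$ is at most $6$.\Halmos

\section{Dominated operators}
\label{sec dom}

The following hypotheses are those of \cite[Assumption 6.1]{Rug10}.

\begin{Assumption}
\label{assumption}
The operator $P\in L(X_\RR)$ preserves the $\RR$-cone $\CCR$, and $M\in L(X)$ is
{\bf dominated} by $P$ with constants $0\le\gamma<\alpha\le\beta<\infty$. This
means that for all $\ell,\ell_1,\ell_2\in\CCPR$ and $x,y\in\CCR$,
\begin{align}
 \Re\,\ell_1(Mx)\overline{\ell_2(Mx)}&\ \ge\ \alpha\,\ell_1(Px)\,\ell_2(Px),
   \label{dom a}\\
 |\ell(Mx)|^2&\ \le\ \beta\,\ell(Px)^2,\label{dom b}\\
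 |\Im\,\ell_1(Mx)\overline{\ell_2(My)}|&\ \le\ \gamma\,\ell_1(Px)\,\ell_2(Py).
   \label{dom c}
\end{align}
\end{Assumption}

The cone $\CCR$ is called \emph{$M^{n_0}$-inner regular}, where $n_0\ge0$, if
for some $x_0\in\CCR$ and $0\le C<\infty$,
\begin{equation}
 |\ell(M^{n_0}u)|\le C\,\ell(x_0)\,\|u\|,\qquad u\in X,\ \ell\in\CCPR .
 \label{inner}
\end{equation}

\begin{Theorem}
\label{dominated}
Under Assumption \ref{assumption}, suppose that $P$ maps $\CCSR$ onto a subset
of $\CCSR$ of finite Hilbert diameter $\Delta_P$, and that
\[ \gamma\cosh(\Delta_P/2)<\alpha . \]
Then $M(\CCSC)\subset\CCSC$ and $\diam_{\CCC}M(\CCSC)<\infty$. If moreover
$\CCR$ is $M^{n_0}$-inner regular and has bounded sectional aperture, then $M$
has a spectral gap.
\end{Theorem}

\Proof Put $c=\cosh(\Delta_P/2)$ and
$\kappa=(\alpha-\gamma c)/(1+c)$, so that $0<\kappa<\beta$. For $u=x+iy$ with
$x,y\in\CCR$, set $p(u)=P(x+y)$. We first show that for $u\in Q$ and
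$\ell,\ell_1,\ell_2\in\CCPR$,
\begin{equation}
 |\ell(Mu)|\le\sqrt\beta\;\ell(p(u)),\qquad
 \Re\,\ell_1(Mu)\overline{\ell_2(Mu)}\ge\kappa\,\ell_1(p(u))\,\ell_2(p(u)).
 \label{two bounds}
\end{equation}
The first bound is immediate from (\ref{dom b}). For the second, write
$a_j=\ell_j(Px)$, $b_j=\ell_j(Py)$ and
\[ A=a_1a_2+b_1b_2,\qquad B=a_1b_2+a_2b_1 . \]
Unless $x$ or $y$ is zero, we have $sPx\preceq Py\preceq e^{\Delta_P}sPx$ for
some $s>0$. So in all cases the two terms of $B$ either both vanish or have
ratio in $[e^{-\Delta_P},e^{\Delta_P}]$. Therefore
\[ B\le2c\sqrt{a_1a_2b_1b_2}\le cA . \]
Expanding $Mu=Mx+iMy$ and using (\ref{dom a}) and (\ref{dom c}), we get
\[ \Re\,\ell_1(Mu)\overline{\ell_2(Mu)}\ \ge\ \alpha A-\gamma B
   \ \ge\ (\alpha-\gamma c)A\ \ge\ \kappa(A+B). \]
As $A+B=(a_1+b_1)(a_2+b_2)$, this proves (\ref{two bounds}).

In particular $Mu\in\CCC$. If $u\ne0$ then $p(u)\in\CCSR$, so some
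$\ell\in\CCPR$ is positive at $p(u)$, and taking $\ell_1=\ell_2=\ell$ shows that
$Mu\ne0$. By Lemma \ref{polar}, $M(\CCSC)\subset\CCSC$.

To bound the diameter it suffices, by the same lemma, to consider $u,v\in Q^*$
with $Mu$ and $Mv$ independent. Rescale $u$ so that
$p(u)\preceq p(v)\preceq e^{\Delta_P}p(u)$. Put
\[ w_z=(1-z)u+zv,\qquad \varepsilon=\frac{\kappa}{3\beta}<1,\qquad
   \rho=\frac{\varepsilon}{1+e^{\Delta_P}} . \]
Let $t\in[0,1]$ and $z\in\CC$ with $|z-t|<\rho$. Then $w_t\in Q$, and
$q=p(w_t)$ satisfies $p(u)\preceq q$. The first bound in (\ref{two bounds})
gives
\[ |\ell(Mw_z)-\ell(Mw_t)|\le\rho\sqrt\beta\;\ell(p(u)+p(v))
   \le\varepsilon\sqrt\beta\;\ell(q),\qquad\ell\in\CCPR . \]
Combining this with both bounds at $w_t$, we find
\[ \Re\,\ell_1(Mw_z)\overline{\ell_2(Mw_z)}\ \ge\
   (\kappa-2\varepsilon\beta-\varepsilon^2\beta)\,\ell_1(q)\,\ell_2(q)\ \ge\ 0 . \]
Thus $Mw_z\in\CCC$ for every $z$ in the open $\rho$-neighborhood $W\subset\CC$
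of $[0,1]$. Now $z\mapsto[Mw_z]$ is a holomorphic coordinate on
$\PP(\Span\{Mu,Mv\})$, so by Schwarz--Pick
\[ d_{\CCC}(Mu,Mv)\le d_W(0,1)<\infty . \]
The domain $W$ does not depend on $u$ and $v$. Hence $M$ is a strict contraction
of $\CCC$.

Finally, (\ref{inner}) shows that $M^{n_0}u+(1+i)C\|u\|x_0\in Q$ for every
$u\in X$, so $M^{n_0}X\subset\Span\CCC$. By Lemma \ref{sectional}, $\CCC$ has
bounded sectional aperture, and Theorem \ref{gap} gives the gap.\Halmos

\begin{Remark}
The proof is effective. Each point of $[0,1]$ is the center of a disk of radius
$\rho$ in $W$, so $d_W(0,1)\le2/\rho$. The remaining spectrum of $M$ therefore
lies in the disk of radius $\tanh(1/\rho)\,\rsp(M)$. We have not optimized this
bound. For good numerical rates on complexified cones, Dubois's metric
\cite{Dub09,Dub11} is the better tool.
\end{Remark}

\section{Applications}
\label{sec app}

Theorem \ref{dominated} has the hypotheses and conclusions of
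\cite[Theorem 6.3]{Rug10}, so it can replace that theorem in Rugh's applications
to integral operators and transfer operators. We give the deduction for matrices
\cite[Theorem 7.1]{Rug10}.

\begin{Corollary}
A matrix $A\in M_n(\CC)$ has a spectral gap whenever there is $c>0$ with
$|\Im A_{ij}\overline{A_{kl}}|<c\le\Re A_{ij}\overline{A_{kl}}$ for all
$i,j,k,l$.
\end{Corollary}

\Proof Take $\CCR=\RR^n_+$ and let $P$ have all entries equal to $1$, so that
$\Delta_P=0$. For $x,y\in\CCR$ and $\ell_1,\ell_2\in\CCPR$, the number
$\ell_1(Ax)\overline{\ell_2(Ay)}$ is a combination of the products
$A_{ij}\overline{A_{kl}}$ with non-negative coefficients of sum
$\ell_1(Px)\ell_2(Py)$. So $A$ is dominated by $P$ with
\[ \alpha=c,\qquad\beta=\max\Re A_{ij}\overline{A_{kl}},\qquad
   \gamma=\max|\Im A_{ij}\overline{A_{kl}}|<\alpha . \]
Use the norm $\sum_i|u_i|$. It agrees on $\CCR$ with the linear form
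$\sum_iu_i$, so the sectional aperture is bounded. Condition (\ref{inner}) holds
with $n_0=0$, $C=1$ and $x_0=(1,\dots,1)$. Theorem \ref{dominated}
applies.\Halmos

\end{document}
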